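\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,algorithm,algorithmic}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ridge}{\textsc{ridge}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\sgn}{sgn}

\title{Principal Component Projection by Two Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Frostig, Musco, Musco and Sidford that a vector can be projected onto the top principal components of a matrix using a few approximate ridge regressions.

One ridge regression computes a reflection. Composed with a sign change, this reflection becomes a rotation, and the top components are exactly those turned by more than a right angle. A Fourier series picks them out. Since a rotation does not amplify errors, stability takes only the triangle inequality.

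For spectral gap $\gamma$ and error $\epsilon$, the proof uses $O(\gamma^{-1}\log(1/\epsilon))$ regressions in place of the original $O(\gamma^{-2}\log(1/\epsilon))$, and the accuracy required of them does not depend on the condition number. The same loop solves principal component regression. An appendix gives a separate short proof for the original algorithm.
\end{abstract}

\section{Introduction}

Let $\bv P$ be the orthogonal projection onto the eigenvectors of $\bv A^\T\bv A$ with eigenvalue at least $\lambda$. Frostig, Musco, Musco and Sidford \cite{FMMS16} showed that $\bv{Py}$ can be computed without finding these eigenvectors, through approximate solves with $\bv A^\T\bv A+\lambda\bv I$. Their proof and its successors have two parts. One constructs a polynomial close to a step function. The other shows that a particular recurrence for this polynomial tolerates inexact solves. This suggests a question:
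\begin{quote}
\emph{Is there an iteration for which stability is automatic?}
\end{quote}
We show that there is one: the repeated application of a single orthogonal matrix.

\subsection{Motivation: principal component regression}

The main application of projection is \emph{principal component regression} (PCR), which asks for $\bv A_\lambda^\dagger\bv b$, where $\bv A_\lambda=\bv{AP}$. In \cite{FMMS16} this is done by projecting $\bv A^\T\bv b$ and then inverting $\bv A^\T\bv A$ on the top components. The inversion needs a second polynomial and a second stability analysis. Our iteration treats left and right singular vectors alike, so it needs neither.

\subsection{A first observation: ridge regression is a reflection}

Ridge regression is ordinary least squares for the matrix $\bv G$ obtained by stacking $\bv A$ on $\sqrt\lambda\,\bv I$. It therefore projects orthogonally onto the range of $\bv G$, and so lets us reflect through that range. For each singular value $\sigma$ of $\bv A$, the range contains a line of slope $\sigma/\sqrt\lambda$. The condition $\sigma^2>\lambda$ says that this line is steeper than $45^\circ$. Moreover, the norm in which ridge solvers are normally analyzed is exactly Euclidean distance in the range of $\bv G$.

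\subsection{Main result: from reflections to projection}

Let $\gamma$ be the spectral gap at $\lambda$, as defined in Section~\ref{sec:prelims}.

\begin{theorem}[Projection]\label{thm:main}
Given $\bv A\in\R^{n\times d}$ and $\bv y\in\R^d$, one can compute $\bv s$ with $\norm{\bv s-\bv{Py}}_2\le\epsilon\norm{\bv y}_2$ from $q=O(\gamma^{-1}\log(1/\epsilon))$ applications of $(\bv A^\T\bv A+\lambda\bv I)^{-1}$, each with relative accuracy $\epsilon/(8q)$.
\end{theorem}

\begin{corollary}[Regression]\label{cor:main}
Given $\bv b\in\R^n$, the same number of applications at the same accuracy yields $\bv x$ with $\norm{\bv x-\bv A_\lambda^\dagger\bv b}_{\bv A^\T\bv A}\le\epsilon\norm{\bv b}_2$.
\end{corollary}

The main theorem of \cite{FMMS16} has the same hypothesis and conclusion as Theorem~\ref{thm:main}. It uses $O(\gamma^{-2}\log(1/\epsilon))$ applications at the stricter accuracy $\Theta(\epsilon^2\gamma^2/\sqrt{\kappa_\lambda})$, where $\kappa_\lambda=\norm{\bv A}_2^2/\lambda$. Our proof consists of three lemmas of a few lines each. It relies only on the singular value decomposition and on the fact that a continuous periodic function with absolutely summable Fourier coefficients is the sum of its Fourier series.

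Our algorithm is not the one in \cite{FMMS16}. Their theorem can also be read as a statement about their particular iteration, so Appendix~\ref{app:original} proves that statement too, with their parameters. The two proofs are independent.

\subsection{Related work}

The original proof \cite{FMMS16} sharpens $(\bv A^\T\bv A+\lambda\bv I)^{-1}\bv A^\T\bv A$ using the Taylor series of $x^{-1/2}$. Allen-Zhu and Li \cite{AL17} lowered the number of calls to $O(\gamma^{-1}\log(1/(\epsilon\gamma)))$. They use Chebyshev interpolation, bounds on Bernstein ellipses, and an analysis of the inexact Clenshaw recurrence. Theirs is the closest result to ours: in exact arithmetic we too evaluate a Chebyshev sum in the matrix $(\bv A^\T\bv A+\lambda\bv I)^{-1}(\bv A^\T\bv A-\lambda\bv I)$, though with other coefficients and by another recurrence. Musco, Musco and Sidford \cite{MMS18} obtain $\tilde O(\gamma^{-1})$ calls from a finite precision analysis of the Lanczos method. Farnham, Shen and Suter \cite{FSS19} replace ridge regression by low degree polynomials. Jin and Sidford \cite{JS19} replace it by squared systems and obtain running times that are better than ours in some regimes. The order $\gamma^{-1}\log(1/\epsilon)$ is the optimal degree for polynomial approximation of a step \cite{EY07}.

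Our ingredients are classical. The splitting of two reflections into plane rotations goes back to Jordan \cite{Jor75}, and alternating reflections form the Peaceman--Rachford iteration \cite{LM79}. We borrow the idea of combining powers of such a rotation from quantum algorithms \cite{Sze04,CKS17}. In particular, Gily\'en, Su, Low and Wiebe \cite{GSLW19} use this geometry for singular value thresholding and PCR on a quantum computer. Filtering an implicitly discretized wave equation to extract eigenvectors \cite{ABH25} is a related numerical technique. Smoothing a step by repeated averaging is Vinogradov's device \cite[Chapter~I]{Vin54}. Our contribution is to identify the inexact ridge oracle with an inexact reflection, and to derive both results from that identification.

\subsection{Paper layout}
\begin{description}
\item Section~\ref{sec:prelims}: Notation, the gap hypothesis and the ridge oracle.
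\item Section~\ref{sec:project}: The rotation, the algorithm and the proof of Theorem~\ref{thm:main}.
\item Section~\ref{sec:regress}: Regression from the same loop.
\item Section~\ref{sec:step}: Proof of the scalar lemma used in Section~\ref{sec:project}.
\item Appendices~\ref{app:original} and~\ref{app:rounding}: The original iteration, and rounding errors.
\end{description}

\section{Preliminaries}\label{sec:prelims}

\paragraph{Singular value decomposition.}
Write $\bv A=\sum_i\sigma_i\bv u_i\bv v_i^\T$ with $\sigma_1\ge\sigma_2\ge\dots>0$, and fix $0<\lambda\le\sigma_1^2$. The projections onto the top right and left singular vectors are
\[
\bv P=\sum_{\sigma_i^2\ge\lambda}\bv v_i\bv v_i^\T,\qquad
\bv Q=\sum_{\sigma_i^2\ge\lambda}\bv u_i\bv u_i^\T=\bv A\bv A_\lambda^\dagger .
\]

\paragraph{Spectral gap.}
Let $m$ be the rank of $\bv P$. The hypothesis of \cite{FMMS16} is that $\sigma_{m+1}^2/(1-4\gamma)\le\lambda\le(1-4\gamma)\sigma_m^2$, where $0<\gamma<1/4$ and $\sigma_{m+1}=0$ if $\bv A$ has rank $m$. It implies that every eigenvalue $\sigma^2$ of $\bv A^\T\bv A$ satisfies
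\begin{equation}\label{eq:gap}
|\sigma^2-\lambda|\ge4\gamma\max(\sigma^2,\lambda)\ge2\gamma(\sigma^2+\lambda).
\end{equation}

\paragraph{Other notation.}
We put $\bv M=\bv A^\T\bv A+\lambda\bv I$ and $\norm{\bv x}_{\bv N}=\sqrt{\bv x^\T\bv N\bv x}$. Vectors in $\R^{n+d}$ are written as pairs $(\bv b,\bv y)\in\R^n\times\R^d$. We assume $0<\epsilon\le1/2$. We also discard zero rows and columns of $\bv A$, so that $n$ and $d$ are at most the number $\nnz(\bv A)$ of nonzero entries.

\paragraph{Ridge regression.}
We use the same oracle as \cite{FMMS16}. With probability at least $1-\delta$, the call $\ridge(\bv f,\eta,\delta)$ returns $\bv x$ with
\begin{equation}\label{eq:oracle}
\norm{\bv x-\bv M^{-1}\bv f}_{\bv M}\le\eta\norm{\bv f}_{\bv M^{-1}} .
\end{equation}
Let $T(\eta,\delta)$ be its running time. Accelerated gradient descent \cite{Nes83} achieves $T=O(\nnz(\bv A)\sqrt{\kappa_\lambda}\log(1/\eta))$ and never fails. Variance reduced stochastic gradient descent \cite{JZ13} achieves $T=O((\nnz(\bv A)+d\sr(\bv A)\kappa_\lambda)\log(1/(\eta\delta)))$, where $\sr(\bv A)=\norm{\bv A}_F^2/\norm{\bv A}_2^2$. These bounds serve only to turn call counts into running times.

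\section{From ridge regression to projection, through a rotation}\label{sec:project}

Define
\[
\bv G=\begin{pmatrix}\bv A\\ \sqrt\lambda\,\bv I_d\end{pmatrix},\qquad
\bv\Pi=\bv G\bv M^{-1}\bv G^\T,\qquad
\bv J=\begin{pmatrix}\bv I_n&\bv 0\\ \bv 0&-\bv I_d\end{pmatrix},\qquad
\bv W=\bv J(\bv I-2\bv\Pi).
\]
Since $\bv G^\T\bv G=\bv M$, the matrix $\bv\Pi$ is the orthogonal projection onto the range of $\bv G$. For $\bv f=\bv G^\T\bv z$, the guarantee \eqref{eq:oracle} reads
\begin{equation}\label{eq:euclid}
\norm{\bv{Gx}-\bv\Pi\bv z}_2\le\eta\norm{\bv\Pi\bv z}_2\le\eta\norm{\bv z}_2 .
\end{equation}
So one call applies $\bv W$ with relative error $2\eta$.

\begin{lemma}[Rotation]\label{lem:rotation}
The matrix $\bv W$ is orthogonal. It rotates the plane spanned by $(\bv u_i,\bv 0)$ and $(\bv 0,\bv v_i)$ through the angle $\phi_i=2\arctan(\sigma_i/\sqrt\lambda)$, and it is the identity on $\ker\bv A^\T\times\ker\bv A$.
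\end{lemma}

\begin{proof}
$\bv W$ is the product of the reflections $-\bv J$ and $2\bv\Pi-\bv I$. The matrix $\bv M^{-1}\bv G^\T$ maps the $i$th plane to multiples of $\bv v_i$, so $\bv\Pi$ projects the plane onto the line through $\bv{Gv}_i=(\sigma_i\bv u_i,\sqrt\lambda\,\bv v_i)$. Within the plane, the two mirrors are thus the lines through $(\bv 0,\bv v_i)$ and $\bv{Gv}_i$. They meet at angle $\arctan(\sigma_i/\sqrt\lambda)$, so the product is a rotation through twice that angle. Both reflections equal $-\bv I$ on $\ker\bv A^\T\times\{\bv 0\}$, and both equal $\bv I$ on $\{\bv 0\}\times\ker\bv A$.
\end{proof}

\subsection{Filtering the angles}

The top components are those with $\phi_i>\pi/2$. To select them we set
\begin{equation}\label{eq:coeffs}
r=\lceil\ln(4/\epsilon)\rceil,\quad h=\frac\gamma r,\quad q=\Big\lceil\frac3h\Big\rceil,\qquad
a_0=\frac12,\quad a_k=-\frac{2\sin(k\pi/2)}{\pi k}\Big(\frac{\sin kh}{kh}\Big)^{r}\quad(k\ge1).
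\end{equation}
Note that $q=O(\gamma^{-1}\log(1/\epsilon))$ and that $|a_k|\le1/k$ for $k\ge1$. The next lemma is proved in Section~\ref{sec:step}.

\begin{lemma}[Step filter]\label{lem:filter}
The function $p(\phi)=\sum_{k=0}^qa_k\cos k\phi$ is uniformly within $\epsilon/4$ of a function $g:\R\to[0,1]$ that equals $0$ on $[0,\frac\pi2-\gamma]$ and $1$ on $[\frac\pi2+\gamma,\pi]$.
\end{lemma}

Algorithm~\ref{alg:rotate} applies $\bv W$ repeatedly. We will combine its iterates $\bv z_k=(\bv b_k,\bv y_k)$ with the weights $a_k$.

\begin{algorithm}[ht]
\caption{(\textsc{rotate}) Repeated reflection by ridge regression}\label{alg:rotate}
{\bf input}: $\bv A\in\R^{n\times d}$, start $\bv z_0=(\bv b_0,\bv y_0)$, threshold $\lambda$, gap $\gamma$, error $\epsilon$, failure rate $\delta$
\begin{algorithmic}
\STATE take $q$ from \eqref{eq:coeffs} and set $\eta:=\epsilon/(8q)$
\FOR{$k=1,\dots,q$}
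\STATE $\bv x_k:=\ridge(\bv A^\T\bv b_{k-1}+\sqrt\lambda\,\bv y_{k-1},\ \eta,\ \delta/q)$
\STATE $\bv b_k:=\bv b_{k-1}-2\bv A\bv x_k$
\STATE $\bv y_k:=2\sqrt\lambda\,\bv x_k-\bv y_{k-1}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Errors add]\label{lem:errors}
Let $\bv F=\sum_{k=0}^qa_k\bv W^k$. With probability at least $1-\delta$,
\[
\Big\|\sum_{k=0}^qa_k\bv z_k-\bv F\bv z_0\Big\|_2\le\frac\epsilon2\norm{\bv z_0}_2 .
\]
\end{lemma}

\begin{proof}
With probability at least $1-\delta$, all $q$ calls succeed. Normalize $\norm{\bv z_0}_2=1$ and let $e_k=\norm{\bv z_k-\bv W^k\bv z_0}_2$. The update is $\bv z_k=\bv J(\bv z_{k-1}-2\bv G\bv x_k)$. As $\bv W$ is orthogonal, \eqref{eq:euclid} gives
\[
e_k\le e_{k-1}+2\eta\norm{\bv z_{k-1}}_2\le e_{k-1}+2\eta(1+e_{k-1}).
\]
Since $e_0=0$ and $4q\eta\le1$, induction gives $e_k\le4k\eta$. Hence $\sum_k|a_k|e_k\le4q\eta=\epsilon/2$.
\end{proof}

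We can now prove Theorem~\ref{thm:main} in its precise form.

\begin{theorem}\label{thm:project}
Assume \eqref{eq:gap}. Run \textsc{rotate} from $(\bv 0,\bv y)$ and let $\bv s=\sum_{k=0}^qa_k\bv y_k$. With probability at least $1-\delta$,
\[
\norm{\bv s-\bv{Py}}_2\le\epsilon\norm{\bv y}_2 .
\]
The computation takes $q$ ridge calls and time $O\big(q\,(T(\epsilon/(8q),\delta/q)+\nnz(\bv A))\big)$.
\end{theorem}

\begin{proof}
Both diagonal entries of a plane rotation through $k\phi$ equal $\cos k\phi$. So by Lemma~\ref{lem:rotation}, the lower diagonal block $\bv F_{22}$ of $\bv F$ multiplies $\bv v_i$ by $p(\phi_i)$ and $\ker\bv A$ by $p(0)$. The upper block $\bv F_{11}$ does the same to $\bv u_i$ and $\ker\bv A^\T$. By \eqref{eq:gap},
\[
\Big|\phi_i-\frac\pi2\Big|\ge|\cos\phi_i|=\frac{|\lambda-\sigma_i^2|}{\lambda+\sigma_i^2}\ge\gamma,
\]
and $\phi_i>\pi/2$ exactly when $\sigma_i^2>\lambda$. Lemma~\ref{lem:filter} therefore gives
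\begin{equation}\label{eq:blocks}
\norm{\bv F_{22}-\bv P}_2\le\epsilon/4,\qquad\norm{\bv F_{11}-\bv Q}_2\le\epsilon/4 .
\end{equation}
The last $d$ coordinates in Lemma~\ref{lem:errors} give $\norm{\bv s-\bv F_{22}\bv y}_2\le\frac\epsilon2\norm{\bv y}_2$, and the error bound follows. Each iteration costs one call and $O(\nnz(\bv A))$ further operations.
\end{proof}

With the two solvers of Section~\ref{sec:prelims}, the running time is
\[
O\Big(\nnz(\bv A)\sqrt{\kappa_\lambda}\,\gamma^{-1}\log\tfrac1\epsilon\,\log\tfrac1{\epsilon\gamma}\Big)
\quad\text{or}\quad
O\Big(\big(\nnz(\bv A)+d\sr(\bv A)\kappa_\lambda\big)\gamma^{-1}\log\tfrac1\epsilon\,\log\tfrac1{\epsilon\gamma\delta}\Big).
\]
Up to constants, we make no more calls than \cite{FMMS16} and ask no more of each. All of its running times for projection therefore follow, including those for accelerated stochastic solvers.

\subsection{When there is no gap}

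The hypothesis \eqref{eq:gap} was used only to evaluate $g(\phi_i)$. Without it, the same proof shows that $\bv s$ is within $\epsilon\norm{\bv y}_2$ of $\sum_ig(\phi_i)\bv v_i\bv v_i^\T\bv y$. This soft projection keeps the components with $\sigma_i^2\ge\frac{1+\gamma}{1-\gamma}\lambda$, removes those with $\sigma_i^2\le\frac{1-\gamma}{1+\gamma}\lambda$, and scales the others by factors in $[0,1]$. It is the kind of gap-free guarantee formalized in \cite{AL17}.

\section{From the same loop to principal component regression}\label{sec:regress}

Started from $(\bv b,\bv 0)$, the algorithm approximates $\bv{Qb}$, the vector of fitted values of PCR. It only ever changes $\bv b$ by vectors of the form $\bv{Ax}$ with $\bv x$ known, so the regression coefficients can be read off. This proves Corollary~\ref{cor:main}.

\begin{theorem}\label{thm:regress}
Assume \eqref{eq:gap}. Run \textsc{rotate} from $(\bv b,\bv 0)$, let $\bv t_k=2(\bv x_1+\dots+\bv x_k)$, and let $\bv x=-\sum_{k=1}^qa_k\bv t_k$. With probability at least $1-\delta$,
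\[
\norm{\bv x-\bv A_\lambda^\dagger\bv b}_{\bv A^\T\bv A}\le\epsilon\norm{\bv b}_2 .
\]
The cost is that of Theorem~\ref{thm:project}.
\end{theorem}

\begin{proof}
The left side is $\norm{\bv{Ax}-\bv{Qb}}_2$. Since $\bv b_k=\bv b-\bv A\bv t_k$ and $\sum_{k=0}^qa_k=p(0)$,
\[
\bv{Ax}-\bv{Qb}=\Big(\sum_{k=0}^qa_k\bv b_k-\bv F_{11}\bv b\Big)+(\bv F_{11}-\bv Q)\bv b-p(0)\bv b .
\]
By Lemma~\ref{lem:errors}, \eqref{eq:blocks} and Lemma~\ref{lem:filter}, the three terms have norms at most $\epsilon/2$, $\epsilon/4$ and $\epsilon/4$ times $\norm{\bv b}_2$.
\end{proof}

\section{Approximating the step function on the circle}\label{sec:step}

It remains to prove the scalar lemma. We smooth a square wave and truncate its Fourier series.

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
The indicator of $\{\phi:\cos\phi<0\}$ is even and $2\pi$-periodic. Its mean is $1/2$, and its $k$th cosine coefficient is $-2\sin(k\pi/2)/(\pi k)$. Obtain $g$ from it by applying the moving average
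\[
f(\phi)\ \longmapsto\ \frac1{2h}\int_{-h}^hf(\phi+t)\,dt
\]
$r$ times. Then $g$ is continuous and takes values in $[0,1]$. It agrees with the indicator at every point whose distance from the jumps is at least $rh=\gamma$.

Each average multiplies the $k$th coefficient by $\sin(kh)/(kh)$, so $g$ has the cosine coefficients $a_k$. They satisfy $|a_k|\le k^{-1}(kh)^{-r}$ for $k\ge1$ and are thus absolutely summable. Hence $g(\phi)=\sum_{k\ge0}a_k\cos k\phi$, and
\[
|g(\phi)-p(\phi)|\le\sum_{k>q}|a_k|\le\int_q^\infty\frac{dt}{t\,(th)^r}=\frac{(qh)^{-r}}r\le3^{-r}\le\frac\epsilon4 .\qedhere
\]
\end{proof}

\appendix

\section{The original iteration}\label{app:original}

Here we prove the theorem for Algorithm~1 of \cite{FMMS16}. In this appendix $q=\lceil c_1\gamma^{-2}\ln(1/\epsilon)\rceil$. Put
\[
\mu=\frac{\epsilon^2\gamma^2}{c_2},\qquad\beta_k=\frac{2k+1}{2k+2},\qquad
\mathcal A(\bv v)=\ridge\Big(\bv A^\T\bv A\bv v,\ \frac{\mu}{\sqrt{\kappa_\lambda}},\ \frac\delta{2q+1}\Big).
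\]
(The source divides $\delta$ by $2q$, but there are $2q+1$ calls.) The algorithm computes
\[
\bv w_0=\mathcal A(\bv y)-\tfrac12\bv y,\qquad
\bv w_{k+1}=4\beta_k\,\mathcal A\big(\bv w_k-\mathcal A(\bv w_k)\big),\qquad
\bv s=\tfrac12\bv y+\sum_{k=0}^q\bv w_k .
\]

\begin{theorem}\label{thm:original}
Assume \eqref{eq:gap}, $c_1\ge1$ and $c_2\ge48(c_1+2)$. Then $\norm{\bv s-\bv{Py}}_2\le\epsilon\norm{\bv y}_2$ with probability at least $1-\delta$.
\end{theorem}

The underlying series is the one in \cite{FMMS16}. What shortens the proof is that its terms decrease in size and sum to $\pm1/2$. This bounds the tail with no remainder estimate. It also shows that the damping factor $\beta_k$ absorbs the error made in step $k$.

\begin{proof}
Normalize $\norm{\bv y}_2=1$. Let $\bv S=\bv M^{-1}\bv A^\T\bv A$ and $\bv C=4\bv S(\bv I-\bv S)$, and assume that all calls succeed.

\emph{One step.} By \eqref{eq:oracle},
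$\norm{\mathcal A(\bv v)-\bv{Sv}}_2\le\lambda^{-1/2}(\mu/\sqrt{\kappa_\lambda})\,\sigma_1\norm{\bv v}_2=\mu\norm{\bv v}_2$. Apply this twice, using $\bv 0\preceq\bv S\preceq\bv I$. With $\nu=12\mu$, we get
\begin{equation}\label{eq:onestep}
\norm{\bv w_0-(\bv S-\tfrac12\bv I)\bv y}_2\le\nu,\qquad
\norm{\bv w_{k+1}-\beta_k\bv C\bv w_k}_2\le\nu\norm{\bv w_k}_2 .
\end{equation}
Since $q+1\le(c_1+2)/(\epsilon\gamma^2)$, we have $2(q+1)\nu\le\epsilon/2$.

\emph{The exact series.} An eigenvalue $x=\sigma^2/(\sigma^2+\lambda)$ of $\bv S$ satisfies $|x-\frac12|\ge\gamma$ by \eqref{eq:gap}. So $c=4x(1-x)$ lies in $[0,1-4\gamma^2]$. Let $\tau_k(x)=(x-\frac12)\beta_0\cdots\beta_{k-1}c^k$. By the binomial theorem,
\[
\sum_{k\ge0}\tau_k=(x-\tfrac12)(1-c)^{-1/2}=\tfrac12\sgn(x-\tfrac12).
\]
The terms have a common sign and satisfy $|\tau_{k+1}|\le c|\tau_k|$. Hence
\[
|\tau_k|\le\frac1{2(k+1)}=1-\beta_k,\qquad\sum_{k>q}|\tau_k|\le\frac{c^{q+1}}2\le\frac\epsilon2 .
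\]
So the vectors $\bv w_k^*=\tau_k(\bv S)\bv y$ have norm at most $1-\beta_k$, and $\frac12\bv y+\sum_{k=0}^q\bv w_k^*$ is within $\epsilon/2$ of $\bv{Py}$.

\emph{The errors.} We claim that $e_k=\norm{\bv w_k-\bv w_k^*}_2\le2\nu$ for all $k\le q$. This holds for $k=0$. Suppose it holds for some $k<q$. Then $e_k\le1/(2q)\le1-\beta_k$, so $\norm{\bv w_k}_2\le2(1-\beta_k)$. By \eqref{eq:onestep} and $\norm{\bv C}_2\le1$,
\[
e_{k+1}\le\beta_k\cdot2\nu+\nu\cdot2(1-\beta_k)=2\nu .
\]
The errors therefore sum to at most $2(q+1)\nu\le\epsilon/2$.
\end{proof}

The uniform bound on $e_k$ also fills in a step of \cite[Section~5.2]{FMMS16}. There the error in the $k$th term is bounded by $O(k\nu)$, and the same bound is asserted for the $k$th partial sum. Adding those term bounds would give only $O(k^2\nu)$.

\section{Rounding errors}\label{app:rounding}

Both projection algorithms tolerate floating point arithmetic with logarithmically many bits. Let $\varepsilon_0$ be the unit roundoff. In each case below, rounding multiplies the final error bound by a constant, which is removed by rescaling $\epsilon$.

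\paragraph{Algorithm~\ref{alg:rotate}.}
A product of $\bv G$ or $\bv G^\T$ with a vector $\bv v$ is computed with error at most $\zeta\norm{\bv G}_2\norm{\bv v}_2$, where $\zeta=O((n+d)^{3/2}\varepsilon_0)$ \cite[Section~3.5]{Hig02}. Here $\norm{\bv G}_2\le\sqrt{2\lambda\kappa_\lambda}$. Suppose $\zeta\sqrt{\kappa_\lambda}\le\eta$. An error $\bv e$ in the input to \ridge{} adds at most $2\norm{\bv e}_2/\sqrt\lambda$ to the right side of \eqref{eq:euclid}. Also $\norm{\bv x_k}_2\le\norm{\bv G\bv x_k}_2/\sqrt\lambda=O(\norm{\bv z_{k-1}}_2/\sqrt\lambda)$. So each step still applies $\bv W$ with relative error $O(\eta)$, which is all that Lemma~\ref{lem:errors} uses. Rounding the weights and forming the final sum add $O(q^2\varepsilon_0)\norm{\bv y}_2$. Thus $O(\log((n+d)\kappa_\lambda/(\epsilon\gamma)))$ bits suffice for everything outside the solver, including the products with $\bv A$.

\paragraph{The original iteration.}
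Suppose $\varepsilon_0\le\mu$. Rounding the subtractions and scalings outside $\mathcal A$ changes $\nu$ in \eqref{eq:onestep} by a constant factor. The partial sums have norm $O(\norm{\bv y}_2)$, so accumulating them adds $O(q\varepsilon_0)\norm{\bv y}_2=O(\epsilon)\norm{\bv y}_2$. Thus $O(\log(1/(\epsilon\gamma)))$ bits suffice outside $\mathcal A$, which is within the precision allowed in \cite{FMMS16}.

\end{document}
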